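\documentclass{amsart}
\usepackage{amssymb}

\def\set#1{\{\,#1\,\}}
\def\K{{\mathcal K}}
\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\hG{\widehat G}
\def\cocx{C_{0}(X)\rtimes G}
\def\cocy{C_{0}(Y)\rtimes G}
\def\interior{\operatorname{int}}
\def\supp{\operatorname{supp}}
\def\Prim{\operatorname{Prim}}
\def\tr{\operatorname{tr}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous-trace elements]{\boldmath Continuous-trace elements in
transformation-group $C^*$-algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of an Huef and Williams describing the
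ideal of continuous-trace elements in $\cocx$ when $G$ is abelian or acts
freely. The known criteria for $\cocx$ to have continuous trace are
consequences of the proof rather than ingredients, and the hypothesis of
EH-regularity turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Let a locally compact group $G$ act continuously on a locally compact space
$X$, both Hausdorff and second countable, and let $A=\cocx$ be the full crossed
product. We write $S_x$ for the stability group at $x$, $\sigma$ for the map
$x\mapsto S_x$, and $q:X\to X/G$ for the orbit map. The \emph{continuous-trace
elements} of $A$ are those $a\ge0$ for which $\pi\mapsto\tr\pi(a)$ is finite and
continuous on $\hat A$. They form the positive part of an ideal $m(A)$
\cite[4.5.2]{dix}, whose closure we denote by $I$. One says that $A$ has
\emph{continuous trace} when $I=A$.

For free actions, Green proved that $I=A$ exactly when the action is proper
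\cite[Theorem~17]{green}. For abelian $G$, Williams proved that $I=A$ exactly
when $\sigma$ is continuous and all compact sets are $G$-wandering, a notion
recalled in \S\ref{sec-ideal} \cite[Theorem~5.1]{wil-tr}. An Huef and Williams
then determined $I$ itself, correcting and extending
\cite[Corollary~18]{green}. Suppose that $G$ is abelian, or that $G$ acts freely
and $A$ is \emph{EH-regular} (all primitive ideals are induced from stability
groups). Their theorem \cite[Theorem~3.9]{hw} says that $I=\cocy$, where
\begin{multline}\label{eq-Y}
Y=\{\,y\in X:\text{$y$ has a compact $G$-wandering neighborhood $N$}\\
\text{with $\sigma|_N$ continuous and $q(N)$ closed and Hausdorff}\,\}.
\end{multline}

The proof in \cite{hw} is a reduction to the two global criteria above. The
reduction calls on Phillips's theorem about ideals invariant under the dual
action, the Gootman--Rosenberg theorem \cite{gr}, Williams's work on the topology
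of $\Prim A$ \cite{wil-ccr,wil-haus}, a dynamical characterization of Fell
algebras, and a lemma of Green proved with the Pedersen ideal. That lemma was
later recast in terms of Fell points \cite[Appendix~B]{chr}. Recently van Wyk
and Williams \cite{vww} have studied the same ideal for groupoids, again invoking
a global criterion, that of \cite{mrw}. (We have seen only excerpts of
\cite{vww}.)

Our proof (Theorem~\ref{thm-main}) uses none of these results, and needs only
textbook facts about induced representations, stated in \S\ref{sec-reps}. The
main point is that a wandering neighborhood can be read off from a single element
of $m(A)$. Let $\pi_z$ be the natural representation of $A$ on $L^2(G/S_z)$, and
let $\xi_z$ be a normalized bump function at the identity coset. If $\pi_x$ does
not vanish on $I$, there is a continuous-trace element $a$ such that $\pi_x(a)$ is
the projection onto $\xi_x$. For $z$ near $x$, the vector $\xi_z$ then carries
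more than half of the trace of $\pi_z(a)$. Two orthogonal vectors cannot both do
this, so the points near $x$ form a $G$-wandering set. The opposite inclusion
comes from one Hilbert--Schmidt norm. The global criteria follow
(Corollary~\ref{cor-global}), and EH-regularity is never used.

Several of the ideas are borrowed. That a failure of wandering produces orthogonal
translates of a vector goes back to \cite{green,wil-tr}; see also
\cite{huef,ad,ah}. In \cite{wil-tr,huef} one builds an element with a double
eigenvalue and moves it into the Pedersen ideal, while \cite{ad,ah} use
multiplicity theory. Our choice of $a$ avoids both. Continuity of $\sigma$ is
deduced from uniqueness of limits in the spirit of \cite{wil-haus}, traces are
computed from integral kernels as in \cite{green,wil-tr}, and the local
equivalence relation in Lemma~\ref{lem-orbit} is modeled on the local cross
sections of \cite{gr}.

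\section{Induced representations and traces}\label{sec-reps}

From now on $G$ is abelian or acts freely, so that $S_{s\cdot x}=S_x$. If $G$ is
abelian, let $\Gamma=\hG$, and let $\Sigma$ be the compact metrizable space of
closed subgroups of $G$ in Fell's topology. Otherwise let $\Gamma=\{1\}$ and
$\Sigma=\{\{e\}\}$. For $H\in\Sigma$, put
$H^\perp=\set{\tau\in\Gamma:\tau|_H=1}$. Haar measures on the groups in $\Sigma$
can be chosen so that, for each $k\in C_c(G)$,
\[
k_H(t):=\int_H k(tr)\,dr
\]
is continuous in $(H,t)$ \cite[Lemma~H.8]{wil-book}. We normalize left Haar
measure on $G/H$ by $\int_{G/H}k_H=\int_Gk$, and write $\Delta$ for the modular
function of $G$. The functions $k_H$ are dense in $L^2(G/H)$.

A representation of $A$ has the form $\pi=M\rtimes U$. We write $P$ for the
spectral measure of $M$, and $F_\pi\subset X$ for its support, a closed invariant
set. The elements $\phi\otimes g$, with $\phi\in C_c(X)$ and $g\in C_c(G)$, span a
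dense subspace of $A$, and $\pi(\phi\otimes g)=M(\phi)U(g)$.

Given $x\in X$, $\omega\in\Gamma$ and $H\in\Sigma$ with $H\subset S_x$, the induced
representation $\pi^H_{x,\omega}$ acts on $L^2(G/H)$ by
\[
M(\phi)\xi(t)=\phi(t\cdot x)\xi(t),\qquad U_s\xi(t)=\omega(s)\xi(s^{-1}t).
\]
We omit $H$ when it equals $S_x$, and $\omega$ when it equals $1$. Note that
$\pi_{x,\omega}=\pi_x\circ\hat\alpha_\omega$, where $\hat\alpha_\omega$ is the
automorphism $\phi\otimes g\mapsto\phi\otimes\omega g$ of $A$. We use three
standard facts.

\begin{enumerate}
\item[(F1)] Each $\pi_{x,\omega}$ is irreducible, and
$\pi_{x,\omega}\cong\pi_{y,\tau}$ if and only if $G\cdot x=G\cdot y$ and
$\tau\in\omega S_x^\perp$. An irreducible representation with $P(G\cdot x)\ne0$ is
equivalent to some $\pi_{x,\omega}$. This is Mackey's imprimitivity theorem
\cite[\S6]{mackey}.
\item[(F2)] If $H\subset S_x$ and $\tau\in H^\perp$, then
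$\ker\pi_x^H\subset\ker\pi_{x,\tau}$. Indeed, $\tau|_{S_x}$ is weakly contained in
the regular representation of the abelian group $S_x/H$, and induction can be done
in stages and preserves weak containment \cite[Chapter~5]{wil-book}.
\item[(F3)] The set of $\pi\in\hat A$ for which $F_\pi$ meets a given open subset
of $X$ is open. For abelian $G$, so is the set of $\pi$ for which the spectrum of
$U$ meets a given open subset of $\hG$. This holds because $C_0(X)$ and $C^*(G)$
act on $A$ by multipliers. For $\pi=\pi_{x,\omega}$ we have
$F_\pi=\overline{G\cdot x}$, and the spectrum of $U$ is $\omega S_x^\perp$.
\end{enumerate}

Let $\O_I=\set{\pi\in\hat A:\pi(I)\ne0}$. Our first lemma holds for any
$C^*$-algebra; part~(a) is close to \cite[Lemma~3.12]{hw}.

\begin{lemma}\label{lem-trace}
Let $\pi\in\O_I$.
\begin{enumerate}
\item If $\rho\in\hat A$ and $\rho\ne\pi$, then $\pi$ and $\rho$ have disjoint
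neighborhoods.
\item $\pi(A)=\K(\H_\pi)$, and every rank-one projection on $\H_\pi$ is the image
of a continuous-trace element.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi(A)$ contains a nonzero compact operator, it contains $\K(\H_\pi)$, and
$\pi$ is determined by its kernel \cite[4.1.10]{dix}. As $\pi$ is nondegenerate on
$I$,
\[
\ker\pi=\set{b\in A:\text{$\tr\pi(bab^*)=0$ for all $a\in m(A)^+$}}.
\]
So if $\tr\rho$ and $\tr\pi$ agree on $m(A)^+$, then $\rho\in\O_I$,
$\ker\rho=\ker\pi$ and $\rho=\pi$. Thus a continuous real function on $\hat A$
separates $\pi$ from any other given point, which proves (a).

In particular $\{\pi\}$ is closed, so $\pi(A)$ is simple and equals $\K(\H_\pi)$.
Choose $a\in m(A)^+$ and $\eta$ with $\langle\pi(a)\eta,\eta\rangle=1$. Given a unit
vector $\xi$, choose $b$ with $\pi(b)=\langle\,\cdot\,,\eta\rangle\xi$. Then
$\pi(bab^*)$ is the projection onto $\xi$.
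\end{proof}

\begin{lemma}\label{lem-cts}
\begin{enumerate}
\item For $a\in A$ and $k\in C_c(G)$, both $\|k_H\|$ and
$\langle\pi_x^H(a)k_H,k_H\rangle$ are continuous on $\set{(x,H):H\subset S_x}$.
\item If $x_n\to x$ and $S_{x_n}\to H$, then $H\subset S_x$, and
$\pi_{x_n}\to\pi_{x,\tau}$ for every $\tau\in H^\perp$.
\item The map $x\mapsto\pi_x$ induces a continuous injection of $X/G$ into $\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|k_H\|^2=\int_Gk_H\bar k$, which is continuous and hence bounded on
$\Sigma$. So in (a) we may take $a=\phi\otimes g$, and then
\[
\langle\pi_x^H(a)k_H,k_H\rangle=\int_G\phi(t\cdot x)\,(g*k)_H(t)\,\overline{k(t)}\,dt
\]
is continuous.

In (b), each element of $H$ is a limit of elements of $S_{x_n}$, and so fixes $x$.
If $\pi_{x,\tau}(a)\ne0$, then (F2) gives $k$ with
$\langle\pi_x^H(a)k_H,k_H\rangle\ne0$. By (a), $\pi_{x_n}(a)\ne0$ for large $n$.
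This says that $\pi_{x_n}\to\pi_{x,\tau}$. Part (c) follows from (F1), the
compactness of $\Sigma$, and (b) with $\tau=1$.
\end{proof}

Part (b) of the next lemma is our substitute for EH-regularity.

\begin{lemma}\label{lem-orbit}
Let $\pi\in\hat A$.
\begin{enumerate}
\item $F_\pi=\overline{G\cdot x}$ for some $x\in X$.
\item If $\pi(A)=\K(\H_\pi)$, then $\pi\cong\pi_{y,\omega}$ for some $y$ and
$\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_i$ be those members of a countable basis for $X$ which meet $F_\pi$.
Irreducibility gives $P(G\cdot V_i)=1$ for each $i$. So
$F_\pi\cap\bigcap_iG\cdot V_i$ is nonempty, and any $x$ in it satisfies (a).

For (b), fix a compact symmetric neighborhood $K$ of $e$. No element of the compact
set $D=K^2\smallsetminus(\interior K)S_x$ fixes $x$, so $x$ has a compact
neighborhood $B$ in $F_\pi$ with $D\cdot B\cap B=\emptyset$. Since $S_x$ fixes
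$F_\pi$ pointwise, the closed relation $z\in K\cdot y$ on $B$ is transitive, and
hence is an equivalence relation. The quotient is compact Hausdorff, so the algebra
$\mathcal C$ of continuous functions on $B$ that are constant on classes separates
the classes.

For $f\in\mathcal C$ and $s\in K$, we have $f(s^{-1}\cdot y)=f(y)$ on
$B\cap s\cdot B$. Therefore $\int_Bf\,dP$ commutes with $P(B)U_sP(B)$, and so with
$Q=P(B)U(g)P(B)$ whenever $g\in C_c(G)$ is supported in $K$. As $P(B)\ne0$, we can
choose $g$ so that $Q\ne0$. If $\phi=1$ on $B$, then
$Q=P(B)\pi(\phi\otimes g)P(B)$, so $Q$ is compact. Thus $\mathcal C$ preserves a
nonzero finite-dimensional eigenspace of $Q^*Q$ in $P(B)\H_\pi$, and has a common
eigenvector $\xi$ there. Every $f\in\mathcal C$ is constant on the support of the
measure $\langle P(\cdot)\xi,\xi\rangle$, so this support lies in one class. Hence
$P(G\cdot y)\ne0$ for some $y$, and (F1) applies.
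\end{proof}

\section{Identifying the ideal of continuous-trace elements}\label{sec-ideal}

Suppose that $\sigma$ is continuous on $E\subset X$, and let $\delta$ be the
quotient map on $E\times G$ that identifies $(x,s)$ with $(x,sr)$ for $r\in S_x$. A
compact set $N\subset E$ is \emph{$G$-wandering} if the closed set
$\delta\set{(x,s):x,\,s\cdot x\in N}$ is compact. This holds if and only if there is
a compact set $K\subset G$ such that
\begin{equation}\label{eq-wander}
x\in N\ \text{and}\ s\cdot x\in N\quad\Longrightarrow\quad s\in KS_x.
\end{equation}
Indeed, \eqref{eq-wander} places the closed set inside $\delta(N\times K)$. In the
other direction, continuity of $\sigma$ makes $\delta(E\times V)$ open for open
$V\subset G$, so every compact set lies in some $\delta(E\times V)$ with $V$
relatively compact. In \cite{hw} one takes $E=G\cdot N$. Whether we take $E=N$ or
$E=G\cdot N$ in \eqref{eq-Y} is immaterial, because Proposition~\ref{prop-nec}
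gives continuity on $G\cdot N$, while Proposition~\ref{prop-suff} uses only
continuity on $N$. The conditions on $N$ in \eqref{eq-Y} are preserved by
translation, so $Y$ is open and invariant.

\begin{prop}\label{prop-nec}
The set $Z=\set{x\in X:\pi_x\in\O_I}$ is open and invariant, $\sigma$ is continuous
on $Z$, and $Z\subset Y$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem-cts}(c). Suppose that
$x_n\to x\in Z$ and $S_{x_n}\to H$. By Lemma~\ref{lem-cts}(b), $H\subset S_x$, and
$\pi_{x_n}$ converges to both $\pi_x$ and $\pi_{x,\tau}$ for each $\tau\in H^\perp$.
These limits coincide by Lemma~\ref{lem-trace}(a), so $H^\perp\subset S_x^\perp$ by
(F1). Hence $H=S_x$. Since $\Sigma$ is compact, $\sigma$ is continuous on $Z$.

Now let $x\in Z$. Fix a nonzero $k\ge0$ in $C_c(G)$, with support $C$, and put
$\xi_z=k_{S_z}/\|k_{S_z}\|$. By Lemma~\ref{lem-trace}(b), there is $a\in m(A)^+$ such
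that $\pi_x(a)$ is the projection onto $\xi_x$. Both sides of
\begin{equation}\label{eq-half}
\langle\pi_z(a)\xi_z,\xi_z\rangle>\tfrac12\tr\pi_z(a)
\end{equation}
are continuous in $z\in Z$ by Lemma~\ref{lem-cts}, and the inequality holds at $x$.
It therefore holds on a compact neighborhood $N\subset Z$ of $x$.

Suppose that $z$ and $s\cdot z$ are in $N$. The unitary
$R\xi(t)=\Delta(s)^{-1/2}\xi(ts^{-1})$ on $L^2(G/S_z)$ satisfies
$R\pi_{s\cdot z}R^*=\pi_z$. By \eqref{eq-half}, each of the unit vectors $\xi_z$ and
$R\xi_{s\cdot z}$ carries more than half of the trace of the positive operator
$\pi_z(a)$, so they are not orthogonal. They vanish off $CS_z$ and $CsS_z$,
respectively, whence $s\in C^{-1}CS_z$. Thus $N$ is $G$-wandering.

Finally, by Lemmas \ref{lem-trace}(a) and \ref{lem-cts}(c), a point of $q(N)$ and any
other point of $X/G$ have disjoint neighborhoods. So the compact set $q(N)$ is
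Hausdorff and closed, and $x\in Y$.
\end{proof}

\begin{prop}\label{prop-suff}
Let $N$ be as in \eqref{eq-Y}, and let $V=\interior N$. If $b=\phi\otimes g$ with
$\phi\in C_c(V)$ and $g\in C_c(G)$, then $b^*b\in m(A)$.
\end{prop}

\begin{proof}
Put $T(\pi)=\tr\pi(b^*b)$. The operator $\pi_{x,\omega}(b)$ on $L^2(G/S_x)$ has
kernel $(t,u)\mapsto\phi(t\cdot x)\,(\omega g)_{S_x}(tu^{-1})\,\Delta(u)^{-1}$, and so
\[
T(\pi_{x,\omega})=\bigl\|(\Delta^{1/2}\omega g)_{S_x}\bigr\|^2
\int_{G/S_x}|\phi(t\cdot x)|^2\Delta(t)^{-1}\,d\dot t.
\]
The first factor is continuous on $V\times\Gamma$, by the formula
$\|k_H\|^2=\int_Gk_H\bar k$ and the continuity of $\sigma$ on $N$. For the second,
take $K$ as in \eqref{eq-wander}, and $c\ge0$ in $C_c(G)$ with $c>0$ on $K$. As
$\Sigma\times K$ is compact, we can scale $c$ so that $c_H\ge1$ on $KH$ for all
$H\in\Sigma$. For $x\in V$, the function $t\mapsto\phi(t\cdot x)$ vanishes off
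$KS_x$, so the second factor equals
\[
\int_G|\phi(t\cdot x)|^2\Delta(t)^{-1}\frac{c(t)}{\max\{1,c_{S_x}(t)\}}\,dt.
\]
Hence $T(\pi_{x,\omega})$ is finite and continuous on $V\times\Gamma$.

It remains to pass to $\hat A$. Since $q(N)$ is closed and Hausdorff, $G\cdot L$ is
closed for every compact $L\subset N$. Let $\O$ be the open set of $\pi\in\hat A$ for
which $F_\pi$ meets $V$. If $\pi\in\O$, then Lemma~\ref{lem-orbit}(a) gives $x\in V$
with $F_\pi=\overline{G\cdot x}=G\cdot x$. By (F1), the map
$(x,\omega)\mapsto\pi_{x,\omega}$ therefore takes $V\times\Gamma$ onto $\O$. The image
of an open rectangle $V'\times\Omega$ consists of those $\pi_{x,\omega}\in\O$ for which
$G\cdot x$ meets $V'$ and $\omega S_x^\perp$ meets $\Omega$, and this set is open by
(F3). So the map is an open surjection, and $T$ is finite and continuous on $\O$.

Let $L=\supp\phi$. If $T(\pi)\ne0$, then $F_\pi$ meets $L$, and so is a single orbit
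contained in $G\cdot L$. Thus $T$ vanishes off $\set{\pi:F_\pi\subset G\cdot L}$. This
set is contained in $\O$, and is closed in $\hat A$ by (F3). Hence $T$ is continuous
on $\hat A$.
\end{proof}

\begin{thm}\label{thm-main}
Let $(G,X)$ be a second countable locally compact transformation group such that $G$
is abelian or acts freely. Then
\[
\overline{m(\cocx)}=\cocy,
\]
where $Y$ is the open invariant set \eqref{eq-Y}.
\end{thm}

\begin{proof}
By a partition of unity, the elements $b$ of Proposition~\ref{prop-suff}, as $N$
varies, span a dense subspace of the ideal $\cocy$. Each has $b^*b\in I$, and so lies
in $I$. Thus $\cocy\subset I$.

Conversely, let $\pi\in\O_I$. Lemmas \ref{lem-trace}(b) and \ref{lem-orbit}(b) give
$\pi\cong\pi_x\circ\hat\alpha_\omega$ for some $x$ and $\omega$. Every automorphism of
$A$ preserves $m(A)$, so $\pi_x\in\O_I$, and $x\in Y$ by Proposition~\ref{prop-nec}.
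Hence $\pi$ does not vanish on $\cocy$. As $\pi\in\O_I$ was arbitrary,
$I\subset\cocy$.
\end{proof}

\begin{remark}
A reader willing to use EH-regularity, as in \cite{hw}, can skip
Lemma~\ref{lem-orbit}(b). Each $\pi\in\O_I$ then has the same kernel as some
$\pi_{x,\omega}$, and is equivalent to it by \cite[4.1.10]{dix}.
\end{remark}

We close by recovering the two global criteria.

\begin{cor}[Green, Williams]\label{cor-global}
Suppose that $G$ is abelian or acts freely. Then $\cocx$ has continuous trace if and
only if $\sigma$ is continuous and every compact subset of $X$ is $G$-wandering.
\end{cor}

\begin{proof}
Suppose that the two conditions hold. If $x_n\to x$ and $s_n\cdot x_n\to y$, then
\eqref{eq-wander} lets us take the $s_n$ in a compact set, so $y\in G\cdot x$. Thus
$X/G$ is Hausdorff, $Y=X$ and $I=A$.

If $I=A$, then Proposition~\ref{prop-nec} shows that $\sigma$ is continuous and $Y=X$,
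and $X/G$ is Hausdorff by Lemmas \ref{lem-trace}(a) and \ref{lem-cts}(c). If some
compact set failed \eqref{eq-wander}, there would be $x_n\to x$ and $s_n\cdot x_n\to y$
with $s_nS_{x_n}$ eventually missing each compact subset of $G$. As $X/G$ is Hausdorff,
$y=t\cdot x$ for some $t$. Then $x_n$ and $t^{-1}s_n\cdot x_n$ eventually lie in a
$G$-wandering neighborhood of $x$, so $s_n\in tKS_{x_n}$ for a fixed compact $K$. This
is a contradiction.
\end{proof}

\end{document}
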